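\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{e^{(\mathrm{prod})}_{N,r}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\spn}{span}

\title{The true rate and the sharp constant of product quantization for Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the product quantization error of an arbitrary centered Gaussian vector in a separable Banach space is governed, from above and from below, by its $l$-numbers. For the supremum norm this improves the high-resolution bound of Luschgy and Pag\`es, disproves their conjecture that the bound is optimal, and yields the true rate. For $L^r$-errors with $1\le r\le2$ and a broad class of processes on an interval, we also determine the limiting constant. The examples include fractional Brownian motions and sheets, Riemann--Liouville processes and the Ornstein--Uhlenbeck process.
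\end{abstract}

\section{Introduction}

This paper is concerned with the price of quantizing a Gaussian process one coefficient at a time. Let $X$ be a centered Gaussian vector in a real separable Banach space $(E,\|\cdot\|)$, let $r\in(0,\infty)$ and write $\|Y\|_r=(\E\|Y\|^r)^{1/r}$. The main case is $E=\mathcal C(I)$, $I=[0,T]^d$, with the sup-norm. The minimal quantization error $e_{N,r}(X)$ is the infimum of $\|X-\widehat X\|_r$ over all random vectors $\widehat X$ with at most $N$ values (see Graf and Luschgy \cite{GL}). Optimal quantizations are hard to compute in a path space, which motivates the following scheme.

Let $\xi,\xi_1,\xi_2,\dots$ be independent standard normal variables. A sequence $(f_j)$ in $E$ is \emph{admissible} for $X$ if $\sum_j\xi_jf_j$ converges a.s.\ and has the law of $X$. We then identify $X$ with this sum. Given integers $N_j\ge1$ with $\prod_jN_j\le N$, let $\hat\xi_j$ be an $L^r$-optimal $N_j$-quantization of $\xi_j$, so that $\hat\xi_j=0$ if $N_j=1$. The finite sum $\widehat X=\sum_j\hat\xi_jf_j$ is an \emph{$L^r$-product $N$-quantization}. Taking the infimum over all admissible sequences and all such quantizations, we define
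\[
\ep(X):=\inf\|X-\widehat X\|_r .
\]

Luschgy and Pag\`es \cite{LP07} considered expansions in $\mathcal C(I)$ with $\|f_j\|=O(j^{-\vt}(\log j)^\gamma)$, $\vt>1/2$, and polynomially bounded H\"older constants. They proved
\begin{equation}\label{old}
\ep(X)=O\bigg(\frac{(\log\log N)^{\vt+\gamma}}{(\log N)^{\vt-1/2}}\bigg)
\end{equation}
and conjectured that this is the true rate for many specific processes. To our knowledge, (\ref{old}) has remained the best estimate. In Hilbert spaces, scalar product quantization is rate optimal when the eigenvalues are regularly varying (Luschgy and Pag\`es \cite{LP04}). Constructive schemes based on finite-dimensional vector quantizers were studied by Junglen and Luschgy \cite{JL}. The related truncation problem is well understood: the order of the \emph{$l$-numbers}
\[
l_n(X):=\inf\bigg\{\E\bigg\|\sum_{j\ge n}\xi_jf_j\bigg\|:(f_j)\text{ admissible for }X\bigg\}
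\]
is known for the standard examples (K\"uhn and Linde \cite{KL}, Luschgy and Pag\`es \cite{LP09}).

We prove a two-sided estimate of the product quantization error in terms of $l$-numbers, with no assumption on $X$ or $E$. Whenever $l_n(X)=O(l_{2n}(X))$, it reads
\[
\ep(X)\approx l_{[\log N]}(X).
\]
In particular, the exponent $\vt+\gamma$ in (\ref{old}) can always be lowered to $1/2+\gamma$, and this exponent is best possible. We then pass from rates to constants. For Brownian motion on $[0,T]$ and $r\in[1,2]$, for instance,
\[
\ep(BM)\sim\frac B\pi\sqrt{\frac{2T\log\log N}{\log N}},
\]
where $B$ is given by an explicit formula in the scalar quantization errors of $\mathcal N(0,1)$. The difficulty lies in the lower bound, which has to hold for all expansions although $X-\widehat X$ is not Gaussian. It rests on an inequality for optimal scalar quantizers: their error has even moments at least as large as those of a normal variable with the same variance.

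Section 2 contains the general estimate and the true rate. Section 3 is devoted to the sharp constant, and Section 4 to examples.

We write $a_n\sim b_n$ if $a_n/b_n\to1$, $a_n=\Omega(b_n)$ if $b_n=O(a_n)$, and $a_n\approx b_n$ if both $O$ and $\Omega$ hold. The integer part of $x$ is $[x]$, and $|\cdot|$ is the Euclidean or $\ell^2$-norm. The value of a constant $C$ may change from line to line.

\section{The true rate of product quantization}

Let $H$ be the Cameron--Martin space of $X$. The admissible sequences are exactly the Parseval frames of $H$, that is, the sequences with $\sum_jf_j\otimes f_j=\mathrm{Id}_H$ (\cite{LP09}, Theorem 1). For a closed subspace $F$ of $H$, let $P_F$ be the orthogonal projection and let $X_F=\sum_j\xi_jh_j$, where $(h_j)$ is an orthonormal basis of $F$.

We use three standard facts (see Ledoux and Talagrand \cite{LT}, Chapters 3 and 4). All moments $\|Y\|_r$ of a centered Gaussian vector are equivalent. By the Anderson inequality, they increase with the covariance of $Y$. Finally, by the contraction principle, two sequences of independent symmetric variables with $\P(|\zeta_j|>t)\le\P(|\zeta_j'|>t)$ for all $j,t$ satisfy
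\begin{equation}\label{contr}
\E\Big\|\sum_j\zeta_jf_j\Big\|^r\le2\,\E\Big\|\sum_j\zeta_j'f_j\Big\|^r .
\end{equation}

Let $\eta^{(k)}=\xi-\hat\xi$ denote the error of an $L^r$-optimal $k$-quantization of $\xi$. Then $\|\eta^{(k)}\|_s=O(1/k)$ for every $s<r+1$ (Graf \emph{et al.} \cite{GLP08}). In particular, the distance from $0$ to the codebook stays bounded, so $|\eta^{(k)}|\le|\xi|+C$. Interpolating between $L^s$ and a high moment gives, for every $p>0$,
\begin{equation}\label{scalar}
\|\eta^{(k)}\|_p\le C_{r,p,\beta}\,k^{-\beta}\qquad\text{if }\beta<\min\{1,(r+1)/p\}.
\end{equation}
Conversely, the event $|\eta^{(k)}-y|\le t$ confines $\xi$ to a set of Lebesgue measure at most $2kt$. Hence
\begin{equation}\label{conc}
\P(|\eta^{(k)}-y|>t)\ge\P(|\xi|/k>t),\qquad y\in\R,\ t\ge0.
\end{equation}

To transfer (\ref{scalar}) to an arbitrary norm, we rotate blocks of the expansion at random. For Euclidean distortion this is a familiar device (see, e.g., Zandieh \emph{et al.} \cite{ZDHM}). If $S:\R^n\to E$ is linear and $U$ is orthogonal, then $(SUe_j)_{j\le n}$ is admissible for $Y=S(\xi_1,\dots,\xi_n)$. Quantizing each coefficient with $k$ points produces the error $SU\eta$, where $\eta$ consists of $n$ independent copies of $\eta^{(k)}$.

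\begin{Lem}\label{rot}
If $U$ is Haar distributed and independent of $\eta$, then $SU\eta\stackrel d=|\eta|\,S\theta$, where $\theta$ is uniform on the unit sphere and independent of $\eta$. Consequently, some fixed $U$ satisfies
\[
\|SU\eta\|_r\le C_r\,\|\eta^{(k)}\|_{r\vee2}\,\E\|Y\| .
\]
\end{Lem}

\begin{proof}
The first assertion follows by conditioning on $\eta$. Likewise $Y\stackrel d=|(\xi_1,\dots,\xi_n)|\,S\theta$, so that $\sqrt n\,\|S\theta\|_r\le C_r\E\|Y\|$. Since $\|\,|\eta|\,\|_r\le\sqrt n\,\|\eta^{(k)}\|_{r\vee2}$, the second assertion follows from Fubini's theorem.
\end{proof}

For $\eps>0$, set
\[
R_r(\eps):=\min\{\log N:\ep(X)\le\eps\},\qquad\Psi(\eps):=\sum_{n\ge1}\log^+\frac{l_n(X)}\eps .
\]
The sum is finite because $l_n(X)\downarrow0$. It is an analogue of Kolmogorov's flooding formula for the $\eps$-entropy of a Gaussian measure on a Hilbert space.

\begin{Thm}\label{main}
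Let $r\in(0,\infty)$ and $q>\max\{1,2/(1+r)\}$. There is a constant $C$, depending only on $r$ and $q$, such that every centered Gaussian vector in a separable Banach space satisfies
\[
\Psi(C\eps)\le R_r(\eps)\le q\,\Psi(\eps/C)\qquad\text{for every }\eps>0.
\]
\end{Thm}

\begin{proof}
\emph{Lower bound.} Consider a product $N$-quantization, arranged so that $N_1\ge N_2\ge\cdots$. Let $\eta_j=\xi_j-\hat\xi_j$ and let $(\eta_j')$ be an independent copy of $(\eta_j)$. By (\ref{conc}), the tails of the symmetric variable $\eta_j-\eta_j'$ dominate those of $\xi_j/N_j$. The Anderson inequality and (\ref{contr}) give, for every $n$,
\begin{equation}\label{low}
\frac{l_n(X)}{N_n}\le C\Big\|\sum_j\frac{\xi_j}{N_j}f_j\Big\|_r\le C\Big\|\sum_j(\eta_j-\eta'_j)f_j\Big\|_r\le C\|X-\widehat X\|_r .
\end{equation}
If the error is at most $2\eps$, then $\log N\ge\sum_n\log N_n\ge\Psi(2C\eps)$.

\emph{Upper bound.} We use a dyadic decomposition, in the spirit of the proof of Carl's inequality \cite{Carl}. For $i\ge0$, let $n_i=\card\{n:l_n(X)>2^i\eps\}$. Choose an admissible sequence with $\E\|\sum_{j>n_i}\xi_jf_j\|\le2^{i+1}\eps$ and put $G_i=\spn\{f_j:j\le n_i\}$. The operator $\sum_{j\le n_i}f_j\otimes f_j$ is a positive contraction with range in $G_i$, so it is bounded by $P_{G_i}$. Thus $P_{G_i^\perp}\le\sum_{j>n_i}f_j\otimes f_j$, and $\E\|X_{G_i^\perp}\|\le2^{i+1}\eps$.

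Define $F_{-1}=H$ and, for $i\ge0$,
\[
F_i=P_{F_{i-1}}G_i,\qquad H_i=F_{i-1}\ominus F_i=F_{i-1}\cap G_i^\perp .
\]
Then $\dim F_i\le n_i$, the space $H$ is the orthogonal sum of finitely many $H_i$, and $\E\|X_{H_i}\|\le2^{i+1}\eps$.

We leave $X_{H_0}$ unquantized. For $i\ge1$, we quantize $X_{H_i}$ with $[2^{qi}]$ points per coefficient, in the orthonormal basis of $H_i$ provided by Lemma \ref{rot}. By the assumption on $q$, (\ref{scalar}) holds for $p=r\vee2$ and some $\beta>1/q$. The $i$th block therefore has error at most $C\eps2^{-(q\beta-1)i}$. Since $\|\cdot\|_r^{r\wedge1}$ is subadditive, the total error is at most $C\eps$. The logarithm of the size of this product quantization is at most
\[
q\log2\sum_{i\ge1}i\dim H_i=q\log2\sum_{i\ge0}\dim F_i\le q\log2\sum_{i\ge0}n_i\le q\,\Psi(\eps/2).\qedhere
\]
\end{proof}

\begin{Cor}\label{cor}
Let $\phi:[1,\infty)\to(0,\infty)$ be nonincreasing with $\sup_x\phi(x)/\phi(2x)<\infty$, and let $r\in(0,\infty)$. If $l_n(X)=O(\phi(n))$, then $\ep(X)=O(\phi(\log N))$. The same implication holds with $\Omega$ in place of $O$.
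\end{Cor}

\begin{proof}
If $l_j(X)\le\phi(j)$ for all $j$, then
\[
\Psi(\phi(n))\le\sum_{j\le n}\log\frac{\phi(j)}{\phi(n)}\le C\sum_{j\le n}\Big(1+\log\frac nj\Big)\le Cn,
\]
and Theorem \ref{main} gives the first assertion. For the second, apply (\ref{low}) with $n=[\log_2N]+1$, for which $N_n=1$.
\end{proof}

We turn to the setting of \cite{LP07}. Let $I=[0,T]^d$ and consider the following conditions on a sequence $(f_j)$ in $\mathcal C(I)$:
\begin{itemize}
\item[(A1)] $\|f_j\|\le Cj^{-\vt}\log(1+j)^\gamma$, where $\vt>1/2$ and $\gamma\ge0$;
\item[(A2)] $|f_j(s)-f_j(t)|\le Cj^b|s-t|^a$, where $a\in(0,1]$ and $b\in\R$.
\end{itemize}
From now on, $\rho:=\vt-1/2$. Under these conditions, Theorem 1 of \cite{LP07} states that
\begin{equation}\label{trunc}
\Big\|\sum_{j\ge n}\xi_jf_j\Big\|_r\le Cn^{-\rho}\log(1+n)^{\gamma+1/2},
\end{equation}
and that $\gamma+1/2$ may be replaced by $\gamma$ if $b+\vt\le0$.

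\begin{Thm}\label{rate}
Let $r\in(0,\infty)$ and let $X$ have an admissible sequence $(f_j)$ satisfying \textup{(A1)} and \textup{(A2)}.

\textup{(a)} For $N\ge3$,
\begin{equation}\label{new}
\ep(X)\le C\,\frac{(\log\log N)^{\gamma+1/2}}{(\log N)^{\vt-1/2}} .
\end{equation}
If $b+\vt\le0$, then $\gamma+1/2$ may be replaced by $\gamma$.

\textup{(b)} If the eigenvalues of the covariance operator of $X$ on $L^2(I,dt)$ are $\Omega(j^{-2\vt}(\log j)^{2\gamma})$, then \textup{(\ref{new})} is the true rate.

\textup{(c)} For $r\ge1$, the rate \textup{(\ref{new})} is achieved with the given sequence $(f_j)$ and
\[
m=\Big[\frac{\log N}{2\vt}\Big],\qquad N_j=[(m/j)^{2\vt}]\quad(j\le m),\qquad N_j=1\quad(j>m).
\]
\end{Thm}

\begin{proof}
Part (a) follows from (\ref{trunc}) and Corollary \ref{cor}. Under the assumption of (b) we have $l_n(X)\approx n^{-\rho}(\log n)^{\gamma+1/2}$ (\cite{LP09}, Proposition 4, based on \cite{KL}), and Corollary \ref{cor} applies again.

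(c) We may assume $m\ge2$. First, $\prod_jN_j\le(m^m/m!)^{2\vt}\le e^{2\vt m}\le N$. For $r\ge1$, the optimal quantizers of $\mathcal N(0,1)$ are unique (\cite{GL}, Theorem 5.1), so the variables $\eta_j=\xi_j-\hat\xi_j$ are symmetric. By (\ref{scalar}) with $\beta=1/2$, $\|\eta_j\|_{r\vee2}\le C(j/m)^\vt$ for $j\le m$. Let $Z=\sum_{j\le m}\eta_jf_j$ and let $G\subset I$ be a regular grid with mesh of order $m^{-u}$. Given $(|\eta_j|)$, each $Z_t$ is a Rademacher sum with variance at most $\sum_{j\le m}\eta_j^2\|f_j\|^2$. The subgaussian maximal inequality yields
\[
\Big\|\max_{t\in G}|Z_t|\Big\|_r\le C\sqrt{\log m}\,\Big(\sum_{j\le m}\|\eta_j\|^2_{r\vee2}\|f_j\|^2\Big)^{1/2}\le Cm^{-\rho}(\log m)^{\gamma+1/2}.
\]
By (A2), replacing $G$ by $I$ adds at most $Cm^{1+b_+-ua}$, which is negligible for large $u$. The terms with $j>m$ are covered by (\ref{trunc}).
\end{proof}

\begin{rems}
$\bullet$ The estimate (\ref{new}) gains the factor $(\log\log N)^{\vt-1/2}$ over (\ref{old}). The same factor is gained over the bound of \cite{LP07} for $b+\vt\le0$. So neither bound of \cite{LP07} is the true rate for any process in the class.

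$\bullet$ For unrestricted quantization, the rate (\ref{new}) was obtained nonconstructively in \cite{LP07}, Proposition 1, through small ball probabilities. Part (c) attains it with an explicit product quantizer.
\end{rems}

\section{The sharp constant under sup-norm distortion}

In this section $r\in[1,2]$ and $\vt=\rho+1/2>1/2$. As noted above, $\eta^{(k)}$ is symmetric and its law is uniquely determined. Set $D_k:=\E(\eta^{(k)})^2$, so that $D_1=1$ and $0<D_k\le C/k$. For $x>0$, let
\[
h(x):=\min_{k\ge1}\big(D_kx^{-2\vt}+\log k\big)
\]
and let $k(x)$ be the smallest minimizer. This is the usual Lagrangian form of bit allocation (Shoham and Gersho \cite{SG}). The limiting constant will be expressed through
\begin{equation}\label{B}
B=B(\vt,r):=\int_0^\infty\log k(x)\,dx .
\end{equation}

\begin{Lem}\label{alloc}
The function $k(x)$ is nonincreasing, right-continuous and equal to $1$ for large $x$, and $D_{k(x)}$ is nondecreasing. Moreover, $0<B<\infty$ and
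\[
V:=\int_0^\infty D_{k(x)}x^{-2\vt}dx=\int_0^\infty h(x)\,dx-B=\frac B{2\rho}.
\]
\end{Lem}

\begin{proof}
Let $x<y$. Adding the inequalities that express minimality at $x$ and at $y$ gives $D_{k(x)}\le D_{k(y)}$. Minimality at $y$ then gives $k(y)\le k(x)$. By continuity, $k(x+)$ is a minimizer at $x$, so it equals $k(x)$. Clearly $k(x)=1$ if $x^{-2\vt}\le\log2$.

The choice $k=\lceil x^{-2\vt}\rceil$ shows that $h(x)=O(\log(1/x))$ as $x\to0$. The function $h$ is continuous, and $-xh'(x)=2\vt D_{k(x)}x^{-2\vt}$ between the jumps of $k$. Integration by parts gives $V+B=\int_0^\infty h=2\vt V$.
\end{proof}

\subsection{The lower bound}

The basic property of the scalar errors is the following.

\begin{Lem}\label{super}
For all $k,m\ge1$, we have $D_k\le1$ and
\begin{equation}\label{mom}
\E(\eta^{(k)})^{2m}\ge D_k^m\,\E\xi^{2m}.
\end{equation}
The function $L(s)=\log\E\exp(s\eta^{(k)}/\sqrt{D_k})$ satisfies $L(s)\ge s^2/2$, and $L''$ and $L'''$ are bounded on $\R$.
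\end{Lem}

\begin{proof}
Write $\eta=\eta^{(k)}=\xi-\hat\xi$. We first show that
\begin{equation}\label{pos}
\E\,\eta\,\hat\xi\,\xi^{2j}\ge0,\qquad j\ge0.
\end{equation}
By symmetry, it suffices to treat the Voronoi cell $(a-u,a+v)$ of a codepoint $a>0$, where $v$ may be infinite. Let $\varphi$ be the normal density and set
\[
g(x)=\varphi(a+x)1_{\{x<v\}}-\varphi(a-x)1_{\{x<u\}},\qquad x>0.
\]
Then $g<0$ on $(0,u)$ and $g\ge0$ on $(u,\infty)$. Since $a$ minimizes the $L^r$-error on its cell, $\int_0^\infty x^{r-1}g(x)\,dx=0$. The function $w(x)=x^{2-r}(a+x)^{2j}$ is nondecreasing because $r\le2$. As $(a-x)^{2j}\le(a+x)^{2j}$, the contribution of the cell to (\ref{pos}) is at least
\[
a\int_0^\infty x(a+x)^{2j}g(x)\,dx=a\int_0^\infty\big(w(x)-w(u)\big)x^{r-1}g(x)\,dx\ge0 .
\]
This proves (\ref{pos}). Taking $j=0$, we get $1=\E(\eta+\hat\xi)^2\ge D_k$.

As a function of $\xi$, $\eta^2$ is the squared distance to the codebook. It is therefore locally Lipschitz, with derivative $2\eta$. Gaussian integration by parts gives, for $j\ge1$,
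\[
\E\eta^2\xi^{2j}=(2j-1)\E\eta^2\xi^{2j-2}+2\E\eta\,\xi^{2j-1}
=(2j+1)\E\eta^2\xi^{2j-2}+2\E\eta\,\hat\xi\,\xi^{2j-2}.
\]
By (\ref{pos}), induction and H\"older's inequality,
\[
D_k\,\E\xi^{2m}=(2m-1)!!\,D_k\le\E\eta^2\xi^{2m-2}\le(\E\eta^{2m})^{1/m}(\E\xi^{2m})^{1-1/m}.
\]
This is (\ref{mom}). Since $\eta$ is symmetric, summing the exponential series gives $L(s)\ge s^2/2$.

Finally, if $a$ is the largest codepoint, then
\[
\E e^{s\eta}=e^{s^2/2-sa}+\E\big(e^{s\eta}-e^{s(\xi-a)}\big)1_{\{\xi\le a\}} .
\]
On $\{\xi\le a\}$, both $\eta$ and $\xi-a$ are bounded above. Hence the last term and its first three derivatives are $O(e^{Cs})$ as $s\to\infty$. It follows that $L''$ and $L'''$ have finite limits at $+\infty$. As $L$ is smooth and even, they are bounded.
\end{proof}

Next we derive a Sudakov-type minoration with the Gaussian constant. The proof combines a greedy selection with the classical truncated second moment method for likelihood ratios.

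\begin{Lem}\label{sud}
Fix $K\in\mathbb N$. Let $\zeta_1,\zeta_2,\dots$ be independent, each distributed as $\eta^{(k)}/\sqrt{D_k}$ for some $k\le K$. Let $A\subset\ell^2$, $\sigma>0$ and $p\in\mathbb N$. Assume that for every subspace $F$ of dimension at most $p$, there is $a\in A$ with $\dist(a,F)\ge\sigma$. Then there are finitely many $a_i\in A$ such that
\[
\E\max_i|\langle a_i,\zeta\rangle|\ge(1-o(1))\,\sigma\sqrt{2\log p},
\]
where $o(1)$ depends only on $p,K,r$ and tends to $0$ as $p\to\infty$.
\end{Lem}

\begin{proof}
Fix $\delta\in(0,1)$ and put $x=(1-\delta)\sqrt{2\log p}$ and $M=[p/(1+x^8)]$. Start with $F_0=\{0\}$. For $i=1,\dots,M$, choose $a_i\in A$ with $\dist(a_i,F_{i-1})\ge\sigma$, let $v_i=(v_{ij})_j$ be the normalized projection of $a_i$ onto $F_{i-1}^\perp$, and set
\[
F_i=F_{i-1}+\R v_i+\spn\{e_j:|v_{ij}|>x^{-4}\}.
\]
The choice is always possible because $\dim F_i\le i(1+x^8)\le p$. The $v_i$ are orthonormal and $\langle a_i,v_i\rangle\ge\sigma$. If $i<i'$, then $v_{i'j}=0$ whenever $|v_{ij}|>x^{-4}$, so that
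\begin{equation}\label{cubic}
\sum_jv_{ij}^2|v_{i'j}|\le x^{-4}.
\end{equation}

Let $L_j$ be the log-Laplace transform of $\zeta_j$. By convexity and Lemma \ref{super}, $|L_j'(s)|\ge|s|/2$. Also $L_j'(s)=s+O(s^2)$. Hence the equation $L_j'(\theta_{ij})=xv_{ij}$ has a solution, and
\[
|\theta_{ij}|\le2x|v_{ij}|,\qquad|\theta_{ij}-xv_{ij}|\le Cx^2v_{ij}^2 .
\]
Let $\mathbb Q_i$ be the probability measure with density
\[
W_i=\exp\sum_j\big(\theta_{ij}\zeta_j-L_j(\theta_{ij})\big).
\]
It is well defined because $\sum_j\theta_{ij}^2<\infty$ and $L_j(s)\le Cs^2$. Under $\mathbb Q_i$, the $\zeta_j$ are independent with means $xv_{ij}$ and variances $L_j''(\theta_{ij})\le C$. Thus $\log W_i$ has variance at most $Cx^2$ under $\mathbb Q_i$. By Lemma \ref{super}, its mean is at most
\[
\sum_j\big(\theta_{ij}xv_{ij}-\theta_{ij}^2/2\big)\le x^2/2 .
\]
So the event $G_i=\{\log W_i\le x^2/2+x^{3/2}\}$ satisfies $\mathbb Q_i(G_i^c)\le C/x$.

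Since $L_j'''$ is bounded, $L_j(s+t)-L_j(s)-L_j(t)=sL_j'(t)+O(s^2|t|)$. For $i<i'$, orthogonality and (\ref{cubic}) therefore give
\[
\log\E W_iW_{i'}\le x^2\langle v_i,v_{i'}\rangle+Cx^3\sum_jv_{ij}^2|v_{i'j}|\le C/x .
\]
Put $Z=M^{-1}\sum_iW_i1_{G_i}$. Then $\E Z\ge1-C/x$ and
\[
\E Z^2\le e^{C/x}+M^{-1}e^{x^2/2+x^{3/2}}=1+o(1),
\]
so $\|Z-1\|_2=o(1)$. Let $S=\max_i|\langle a_i,\zeta\rangle|$. Under $\mathbb Q_i$, the variable $\langle a_i,\zeta\rangle$ has mean at least $x\sigma$ and variance at most $C|a_i|^2\le C\|S\|_2^2$. By the Cauchy--Schwarz inequality,
\[
\E S+o(1)\|S\|_2\ge\E ZS\ge\frac1M\sum_i\E_{\mathbb Q_i}\big(\langle a_i,\zeta\rangle1_{G_i}\big)\ge(1-C/x)\,x\sigma-Cx^{-1/2}\|S\|_2 .
\]

It remains to see that $\|S\|_2\le C\,\E S$. The tails of $|\zeta_j|$ lie between those of $|\xi|/K$ and those of $C(1+|\xi|)$. Let $S'=\max_i|\sum_ja_{ij}\xi_j|$. By (\ref{contr}), and because Rademacher averages are dominated by Gaussian ones, $\|S\|_2\le C\|S'\|_2\le C\,\E S'\le C\,\E S$. Hence $\E S\ge(1-o(1))x\sigma$, and $\delta$ was arbitrary.
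\end{proof}

\begin{Thm}\label{lower}
Let $r\in[1,2]$ and let $X$ be a centered continuous Gaussian process on a compact metric space $I$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of its covariance operator on $L^2(I,\mu)$, where $\mu$ is a probability measure. If $\liminf_jj^{2\vt}\lambda_j\ge\Lambda>0$, then, in $\mathcal C(I)$,
\[
\liminf_{N\to\infty}\frac{(\log N)^\rho}{\sqrt{\log\log N}}\,\ep(X)\ge B^\vt\sqrt{\Lambda/\rho}.
\]
\end{Thm}

\begin{proof}
Fix $\Lambda'\in(0,\Lambda)$ and a small $\delta>0$. Put $n=(\log N)/B$ and $p=[\delta n]$. Consider any product $N$-quantization, arranged so that $d_j:=D_{N_j}$ is nondecreasing. Let $\Delta=\operatorname{diag}(d_j)$ and $a(t)=(\sqrt{d_j}f_j(t))_j\in\ell^2$.

Let $F\subset\ell^2$ have dimension at most $2p$ and set $W=\Delta^{1/2}P_{F^\perp}\Delta^{1/2}$. Then
\[
\mathrm{Id}-W=(\mathrm{Id}-\Delta)+\Delta^{1/2}P_F\Delta^{1/2}
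\]
is a positive contraction of finite rank. By Weyl's inequality, its $(j+2p)$th largest eigenvalue is at most $1-d_j$. The Gram matrix $\Sigma=(\int f_if_j\,d\mu)_{i,j}$ has the nonzero eigenvalues $\lambda_j$. Von Neumann's trace inequality gives
\[
\int\dist(a(t),F)^2\,d\mu(t)=\operatorname{tr}\Sigma-\operatorname{tr}\big(\Sigma(\mathrm{Id}-W)\big)\ge\sum_{j\ge1}d_j\lambda_{j+2p}.
\]
We have $d_jx^{-2\vt}\ge h(x)-\log N_j$ for every $x$, and $h$ is decreasing. For large $N$, the last sum is therefore at least
\[
\Lambda'n^{-2\vt}\bigg(\sum_{j\ge1}h\Big(\frac{j+2p}n\Big)-\log N\bigg)\ge\Lambda'n^{-2\rho}\bigg(V-\int_0^{3\delta}h\bigg)=:\sigma^2 .
\]
Thus $\dist(a(t),F)\ge\sigma$ for some $t\in I$.

Choose $K$ with $\log K\ge2B/\delta$. For large $N$, the set $J=\{j:N_j>K\}$ has at most $p$ elements. Let $a'(t)$ be $a(t)$ with the coordinates in $J$ replaced by $0$. Since
\[
\dist(a'(t),F)\ge\dist\big(a(t),F+\spn\{e_j:j\in J\}\big),
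\]
the set $\{a'(t):t\in I\}$ satisfies the assumption of Lemma \ref{sud}. We apply that lemma with $\zeta_j=(\xi_j-\hat\xi_j)/\sqrt{d_j}$ for $j\notin J$. Together with Jensen's inequality, it gives
\[
\|X-\widehat X\|_r\ge\E\Big\|\sum_{j\notin J}(\xi_j-\hat\xi_j)f_j\Big\|\ge(1-o(1))\,\sigma\sqrt{2\log p},
\]
uniformly over all product $N$-quantizations. Now let $N\to\infty$, then $\delta\to0$ and $\Lambda'\to\Lambda$, and use $2V=B/\rho$.
\end{proof}

\subsection{The high-resolution formula}

Let $X$ be a centered continuous Gaussian process on $I=[0,T]$. For a finite signed measure $u$ on $I$, write $\mathcal Fu(\omega)=\int e^{i\omega t}du(t)$. The following conditions, in which $c>0$, express that $X$ behaves at high frequencies like a stationary process with spectral density $\frac c{2\pi}|\omega|^{-2\vt}$.
\begin{itemize}
\item[(B1)] For every $c'>c$, there is $\Theta\in\mathcal C^\infty(\R^2)$ such that, for all $u$,
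\[
\E\langle u,X\rangle^2\le\frac{c'}{2\pi}\int_\R\frac{|\mathcal Fu(\omega)|^2}{(1+\omega^2)^\vt}\,d\omega+\iint\Theta(s,t)\,du(s)\,du(t).
\]
\item[(B2)] The $j$th eigenvalue of the covariance operator on $L^2(I,dt)$ is asymptotic to $c\,(T/(\pi j))^{2\vt}$.
\end{itemize}
We set $\Lambda=c\,T^{2\rho}\pi^{-2\vt}$.

\begin{Lem}\label{dom}
Assume \textup{(B1)} and let $\Lambda'>\Lambda$. There are $T'>T$, positive numbers $w_j\sim2\Lambda'(2j)^{-2\vt}$ and an admissible sequence $(f_j)$ for $X$ with the following property. If $\omega_j=2\pi j/T'$ and
\[
g_1=\sqrt{w_0},\qquad g_{2j}(t)=\sqrt{w_j}\cos\omega_jt,\qquad g_{2j+1}(t)=\sqrt{w_j}\sin\omega_jt\qquad(j\ge1),
\]
then every bounded nondecreasing sequence $d_j\ge0$ satisfies
\[
\Big\|\sum_j\sqrt{d_j}\,\xi_jf_j\Big\|_r\le\Big\|\sum_j\sqrt{d_j}\,\xi_jg_j\Big\|_r .
\]
\end{Lem}

\begin{proof}
Choose $c'>c$ and $T'>T$ with $c'T'^{2\rho}\pi^{-2\vt}=\Lambda'$. The Bessel kernel $\kappa(t)=\frac1{2\pi}\int e^{i\omega t}(1+\omega^2)^{-\vt}d\omega$ is smooth off the origin, and it decays exponentially together with its derivatives. By Poisson summation,
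\[
\kappa(s-t)=\frac1{T'}\sum_{j\in\mathbb Z}\frac{e^{i\omega_j(s-t)}}{(1+\omega_j^2)^\vt}-\sum_{m\ne0}\kappa(s-t+mT').
\]
The function $\Theta(s,t)-c'\sum_{m\ne0}\kappa(s-t+mT')$ is smooth near $I^2$. On $I^2$ it therefore agrees with a smooth function that is $T'$-periodic in both variables. Let $b_{jk}$ be the Fourier coefficients of the latter. Its integral against $u\otimes u$ is at most $\sum_j\eps_j|\mathcal Fu(\omega_j)|^2$, where $\eps_j=\sum_k(|b_{jk}|+|b_{kj}|)$ decreases faster than any power of $|j|$. Combining the terms $\pm j$, we obtain numbers $w_j$ as stated such that
\[
\E\langle u,X\rangle^2\le\sum_{j\ge0}w_j|\mathcal Fu(\omega_j)|^2=\sum_{j\ge1}\langle u,g_j\rangle^2 .
\]

Let $h_u\in H$ represent the functional $u$ on $H$, so that $\|h_u\|_H^2=\E\langle u,X\rangle^2$. By the last inequality, there is a contraction $A:\ell^2\to H$ that maps $(\langle u,g_j\rangle)_j$ to $h_u$ for every $u$. Its range is dense. Apply the Gram--Schmidt procedure to $(Ae_j)$, putting $f_j=0$ when $Ae_j$ lies in the span of its predecessors. The resulting sequence $(f_j)$ is admissible and, for $m\ge0$,
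\[
\sum_{j>m}\langle u,f_j\rangle^2=\dist_H\big(h_u,\spn\{Ae_j:j\le m\}\big)^2\le\sum_{j>m}\langle u,g_j\rangle^2 .
\]
Summation by parts gives $\sum_jd_j\langle u,f_j\rangle^2\le\sum_jd_j\langle u,g_j\rangle^2$, and the Anderson inequality completes the proof.
\end{proof}

\begin{Thm}\label{sharp}
Assume \textup{(B1)} and \textup{(B2)}, and let $r\in[1,2]$. Then, with $B=B(\vt,r)$ from \textup{(\ref{B})},
\[
\ep(X)\sim\sqrt{\frac c\rho}\,\Big(\frac B\pi\Big)^{\rho+1/2}\,T^\rho\,\frac{\sqrt{\log\log N}}{(\log N)^\rho}\qquad\text{as }N\to\infty.
\]
\end{Thm}

\begin{proof}
The constant equals $B^\vt\sqrt{\Lambda/\rho}$, so the lower bound is Theorem \ref{lower} with $\mu=dt/T$.

For the upper bound, fix $\Lambda'>\Lambda$ and take $(f_j)$ and $(g_j)$ from Lemma \ref{dom}. Fix $\delta\in(0,1/2)$. For a large integer $n$, split $X$ into the independent parts
\[
X'=\sum_{j\le\delta n}\xi_jf_j,\qquad X''=\sum_{j>\delta n}\xi_jf_j .
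\]

\emph{Step 1: quantization of $X'$.} The sequence $(g_j)$ satisfies (A1) and (A2) with $\gamma=0$. By Lemma \ref{dom} and (\ref{trunc}), $l_j(X')\le Cj^{-\rho}\sqrt{\log n}$ for $j\le\delta n$, while $l_j(X')=0$ for $j>\delta n$. Theorem \ref{main} provides a product quantization of $X'$ with error at most $\delta n^{-\rho}\sqrt{\log n}$. The logarithm of its size is at most
\[
2\sum_{j\le\delta n}\log^+\big(C\delta^{-1}(n/j)^\rho\big)\le C_0\,\delta\log(1/\delta)\,n,
\]
where $C_0$ does not depend on $\delta$ or $n$.

\emph{Step 2: quantization of $X''$.} Take $N_j=k(j/n)$ for $j>\delta n$. Then $\sum\log N_j\le Bn$ by monotonicity. Consider the blocks $J_k=\{j>\delta n:N_j=k\}$, $2\le k\le k(\delta)$. By Lemma \ref{alloc}, each block is either empty for all $n$, in which case we discard it, or its cardinality $m_k$ tends to infinity. Define $S_k:\R^{J_k}\to\mathcal C(I)$ by $S_ke_j=f_j$, and let $Y$ be the part of $X''$ with $N_j=1$.

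Rotate the blocks by independent Haar distributed matrices. By Lemma \ref{rot}, the quantization error then has the law of $Y+\sum_k\tau_kS_k\theta_k$, where $\tau_k$ is the Euclidean norm of $m_k$ independent copies of $\eta^{(k)}$. On the other hand,
\[
G:=\sum_{j>\delta n}\sqrt{D_{N_j}}\,\xi_jf_j\stackrel d=Y+\sum_k\sqrt{D_k}\,\chi_kS_k\theta_k,
\]
where $\chi_k$ is the Euclidean norm of $m_k$ independent copies of $\xi$. We take $Y$ and all $\tau_k,\chi_k,\theta_k$ independent. The law of large numbers gives $\|\tau_k-\sqrt{D_k}\chi_k\|_r=o(\sqrt{m_k})$. The Anderson inequality gives $\sqrt{m_k}\,\|S_k\theta_k\|_r\le C_\delta\|G\|_r$. Hence the two expressions differ by $o(\|G\|_r)$ in $L^r$. For some fixed choice of the rotations, the error is thus at most $(1+o(1))\|G\|_r$.

\emph{Step 3: the Gaussian term.} By Lemmas \ref{alloc} and \ref{dom}, $\|G\|_r\le n^{-\rho}\|Z\|_r$, where
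\[
Z=n^\rho\sum_{j>\delta n}\sqrt{D_{k(j/n)}}\,\xi_jg_j .
\]
Since $g_{2j}^2+g_{2j+1}^2=w_j$, convergence of Riemann sums yields
\[
s_n^2:=\sup_t\E Z_t^2\le n^{2\rho}\sum_{2j+1>\delta n}D_{k((2j+1)/n)}\,w_j\le\Lambda'V+o(1).
\]
With $\alpha=\min\{\rho,1\}/2$, we also have
\[
\E|Z_s-Z_t|^2\le Cn^{2\rho}\sum_{j>\delta n}j^{-2\vt}(j|s-t|)^{2\alpha}\le C_\delta(n|s-t|)^{2\alpha}.
\]
Divide $I$ into $n$ equal intervals. On each of them $\E\sup_t|Z_t|\le C_\delta$, by Dudley's entropy bound. Gaussian concentration and a union bound give $\P(\|Z\|>C_\delta+y)\le n\exp(-y^2/(2s_n^2))$ for $y>0$. Consequently, $\|Z\|_r\le(1+o(1))\sqrt{2\Lambda'V\log n}$.

Now choose $n=[\log N/(B+C_0\delta\log(1/\delta))]$. The quantizations of Steps 1 and 2 together form a product $N$-quantization of $X$, with error at most
\[
\big(\sqrt{2\Lambda'V}+\delta+o(1)\big)\,n^{-\rho}\sqrt{\log n}.
\]
Letting $N\to\infty$, then $\delta\to0$ and $\Lambda'\to\Lambda$, we obtain the assertion.
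\end{proof}

\begin{rems}
$\bullet$ The expansions used in Theorems \ref{main} and \ref{sharp} depend on $N$, as the definition of $\ep$ allows, and the rotations are found by averaging. The design of Theorem \ref{rate}(c) is explicit, but we only claim the true rate for it.

$\bullet$ We do not determine the constant for $r\notin[1,2]$, where only the rate is obtained. Some restriction on $r$ is needed in Lemma \ref{super}. For $r=4$ and $k=2$, the codepoints are approximately $\pm0.99$ and $\E(\eta^{(2)})^4/D_2^2$ is approximately $2.6$, so (\ref{mom}) fails.
\end{rems}

\section{Examples}

\subsection{Fractional Brownian motions and sheets}

Let $X$ be the fractional Brownian motion on $[0,T]$ with Hurst index $\rho\in(0,1)$. With $c=\Gamma(1+2\rho)\sin(\pi\rho)$, its spectral representation reads
\[
\E\langle u,X\rangle^2=\frac c{2\pi}\int_\R|\mathcal Fu(\omega)-u(I)|^2|\omega|^{-2\vt}d\omega .
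\]
A bounded range of frequencies contributes a smooth kernel. For large $|\omega|$, use $|\omega|^{-2\vt}\le(1+\eps)(1+\omega^2)^{-\vt}$ and
\[
|\mathcal Fu(\omega)-u(I)|^2\le(1+\eps)|\mathcal Fu(\omega)|^2+(1+\eps^{-1})u(I)^2.
\]
The last term contributes a constant kernel, so (B1) holds. Condition (B2) is Proposition 3.2 of \cite{LP04}, after scaling. Hence, for $r\in[1,2]$,
\[
\ep(FBM)\sim\sqrt{2\Gamma(2\rho)\sin(\pi\rho)}\,\Big(\frac B\pi\Big)^{\rho+1/2}T^\rho\,\frac{\sqrt{\log\log N}}{(\log N)^\rho}.
\]
In contrast, $e_{N,r}(FBM)\approx(\log N)^{-\rho}$ (Dereich and Scheutzow \cite{DS}). So no choice of expansion makes product quantization rate optimal, and the loss is exactly of order $\sqrt{\log\log N}$. For Brownian motion and $r=2$, a numerical evaluation based on the table of Max \cite{Max} gives about $1.58$ for $B$, and hence about $0.71\sqrt T$ for the constant.

Now consider the fractional Brownian sheet on $[0,T]^d$ with indices $\rho_1,\dots,\rho_d\in(0,1)$. Let $\rho$ be the smallest index and $m$ its multiplicity. Then $l_n\approx n^{-\rho}(\log n)^{(m-1)(\rho+1/2)+1/2}$ (\cite{KL}; \cite{LP09}, Corollary 4). By Corollary \ref{cor}, for all $d\ge1$ and $r\in(0,\infty)$,
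\[
\ep(FBS)\approx\frac{(\log\log N)^{m(\rho+1/2)-\rho}}{(\log N)^\rho}.
\]
The upper bound of \cite{LP07} has the exponent $m(\rho+1/2)$ in the numerator.

\subsection{Stationary and Riemann--Liouville processes}

Let $X$ be a centered continuous stationary Gaussian process with a bounded spectral density asymptotic to $\frac c{2\pi}|\omega|^{-2\vt}$. Then (B1) follows by splitting off a bounded range of frequencies, and (B2) is Rosenblatt's theorem (\cite{LP04}, Theorem 3.1). For the stationary Ornstein--Uhlenbeck process $dX_t=-\beta X_t\,dt+\sigma\,dW_t$, we have $\vt=1$ and $c=\sigma^2$. Thus, for $r\in[1,2]$,
\[
\ep(OU)\sim\frac{\sigma B}\pi\sqrt{\frac{2T\log\log N}{\log N}} .
\]

Finally, let $X_t=\int_0^t(t-s)^{\rho-1/2}dW_s$ be the Riemann--Liouville process of any order $\rho>0$. Put $\psi(t)=t^{\vt-1}\chi(t)1_{\{t>0\}}$, where $\chi$ is smooth, compactly supported and equal to $1$ on $[0,T]$. On $[0,T]$, the stationary process $\int_{-\infty}^t\psi(t-s)\,dW_s$ is the sum of $X$ and an independent process. Its spectral density $|\mathcal F\psi|^2/(2\pi)$ is bounded and asymptotic to $\Gamma(\vt)^2|\omega|^{-2\vt}/(2\pi)$. Hence $X$ satisfies (B1) with $c=\Gamma(\vt)^2$. Condition (B2) holds because the singular values of the fractional integral of order $\vt$ on $L^2([0,1])$ are asymptotic to $(\pi j)^{-\vt}$ (Dostani\'c \cite{Dos}, Vu and Gorenflo \cite{VG}). Therefore, for $r\in[1,2]$,
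\[
\ep(RL)\sim\frac{\Gamma(\rho+1/2)}{\sqrt\rho}\,\Big(\frac B\pi\Big)^{\rho+1/2}T^\rho\,\frac{\sqrt{\log\log N}}{(\log N)^\rho}.
\]
This includes the range $\rho>3/2$, for which \cite{LP07} used a modified quantization scheme.

\begin{thebibliography}{99}
\bibitem{Carl} Carl, B. (1981). Entropy numbers, $s$-numbers, and eigenvalue problems. \emph{J. Funct. Anal.} \textbf{41} 290--306.
\bibitem{DS} Dereich, S. and Scheutzow, M. (2006). High-resolution quantization and entropy coding for fractional Brownian motion. \emph{Electron. J. Probab.} \textbf{11} 700--722.
\bibitem{Dos} Dostani\'c, M.R. (1993). Asymptotic behavior of the singular values of fractional integral operators. \emph{J. Math. Anal. Appl.} \textbf{175} 380--391.
\bibitem{GL} Graf, S. and Luschgy, H. (2000). \emph{Foundations of Quantization for Probability Distributions}. Lecture Notes in Math. \textbf{1730}. Springer.
\bibitem{GLP08} Graf, S., Luschgy, H. and Pag\`es, G. (2008). Distortion mismatch in the quantization of probability measures. \emph{ESAIM Probab. Stat.} \textbf{12} 127--153.
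\bibitem{JL} Junglen, S. and Luschgy, H. (2010). A constructive sharp approach to functional quantization of stochastic processes. \emph{J. Appl. Math.}, Article ID 378519.
\bibitem{KL} K\"uhn, T. and Linde, W. (2002). Optimal series representation of fractional Brownian sheets. \emph{Bernoulli} \textbf{8} 669--696.
\bibitem{LT} Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.
\bibitem{LP04} Luschgy, H. and Pag\`es, G. (2004). Sharp asymptotics of the functional quantization problem for Gaussian processes. \emph{Ann. Probab.} \textbf{32} 1574--1599.
\bibitem{LP07} Luschgy, H. and Pag\`es, G. (2007). High-resolution product quantization for Gaussian processes under sup-norm distortion. \emph{Bernoulli} \textbf{13} 653--671.
\bibitem{LP09} Luschgy, H. and Pag\`es, G. (2009). Expansions for Gaussian processes and Parseval frames. \emph{Electron. J. Probab.} \textbf{14} 1198--1221. Statements are numbered as in arXiv:0902.2563.
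\bibitem{Max} Max, J. (1960). Quantizing for minimum distortion. \emph{IRE Trans. Inform. Theory} \textbf{6} 7--12.
\bibitem{SG} Shoham, Y. and Gersho, A. (1988). Efficient bit allocation for an arbitrary set of quantizers. \emph{IEEE Trans. Acoust. Speech Signal Process.} \textbf{36} 1445--1453.
\bibitem{VG} Vu, K.T. and Gorenflo, R. (1994). Asymptotics of singular values of fractional integral operators. \emph{Inverse Problems} \textbf{10} 949--955.
\bibitem{ZDHM} Zandieh, A., Daliri, M., Hadian, M. and Mirrokni, V. (2025). TurboQuant: online vector quantization with near-optimal distortion rate. arXiv:2504.19874.
\end{thebibliography}

\end{document}
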